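\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks

\begin{document}

\title{Radial stability and nonradial instability\\ of dilaton thin--shell wormholes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve analytically the linear stability problem for the thin--shell wormholes made from two copies of the charged black hole geometry of dilaton gravity. For a generalized Chaplygin gas, we find the exact value of the dilaton coupling below which the usual potential method gives radially stable configurations. We then include the dilaton waves emitted by the throat and obtain a necessary and sufficient condition for the absence of growing radial modes. Finally, we drop the spherical symmetry and prove that every one of these wormholes has exponentially growing modes, whatever the coupling, the mass, the charge, the throat radius and the equation of state. If the original geometry has a horizon, there is such a mode for each multipole $\ell\ge2$.\\

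\noindent
PACS number(s): 04.20.Gz, 04.40.Nr, 04.30.Nk
\end{abstract}

\section{Introduction}\label{intro}

Traversable wormholes have been studied extensively after the work of Morris and Thorne \cite{mothor}. In General Relativity their throats need matter that violates the null energy condition \cite{visser}, and a basic question is whether this matter can hold them in stable equilibrium.

Thin--shell wormholes are the simplest setting for this question, because the exotic matter lies on one surface governed by the junction conditions \cite{visser,israel}. Poisson and Visser reduced the radial stability of the Schwarzschild case to the sign of the second derivative of a potential \cite{poisvis}. Their method was applied to charged wormholes by Eiroa and Romero \cite{eiro}, to dilaton gravity in Refs.~\cite{dilwh}, and to Chaplygin gases in Refs.~\cite{eisi07,ei09}. Bejarano and Eiroa combined dilaton gravity with a generalized Chaplygin gas of exponent $\alpha$ \cite{be}. They found numerically that the stable region shrinks as the dilaton coupling $b$ grows. They reported that it disappears for $\alpha<1$ when $b\gtrsim0.22$, and that for $\alpha=1$ it survives up to $b=1$. The method has recently been extended to scalar--tensor theories \cite{efk}.

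These works keep the bulk static and the shell spherical. The first assumption is a real restriction in the presence of a scalar field, for which there is no Birkhoff theorem \cite{barbre}. Tangphati et al.\ removed it, numerically, for radial perturbations of Einstein--scalar--Gauss--Bonnet wormholes \cite{tang}. Regarding the second, Yang, Bonga and Pan \cite{ybp} and Pitre, Schneider and Poisson \cite{psp} found nonradial instabilities of shells with a regular interior. For thin--shell wormholes, test fields \cite{test} and static tidal deformations \cite{tidal} have been considered, but we do not know of a treatment of the coupled nonradial dynamics. The work closest to ours in this respect is that of Andrade, Kelly, Marolf and Santos \cite{akms}, who found growing modes of vacuum gravity outside a spherical wall with fixed induced metric. It is also known from brane models that the bending of a negative--tension wall carries negative kinetic energy, and that such walls are prone to instabilities (see, e.g., Ref.~\cite{martro}).

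Here we remove both assumptions. Sec.~\ref{sec:basic} contains the background and the junction conditions. In Sec.~\ref{sec:rad}, we solve exactly the problem of Ref.~\cite{be}, correcting the two statements about $b$ quoted above, and then we solve it with a dynamical dilaton. In Sec.~\ref{sec:nonrad}, we derive the equations for nonradial perturbations that are odd across the throat. In Sec.~\ref{sec:modes}, we prove our main result: these equations always have growing solutions, so none of the wormholes is stable. Sec.~\ref{sec:conclu} gives a summary. We set the speed of light and Newton's constant to one.

\section{Basic equations}\label{sec:basic}

The theory with Lagrangian $-R+2(\nabla\phi)^2+e^{-2b\phi}F^2$, $b\ge0$, has the solutions \cite{gmghs}
\begin{equation}
ds^2=-f\,dt^2+f^{-1}dr^2+h\,(d\theta^2+\sin^2\theta\,d\varphi^2),
\end{equation}
\begin{equation}
f=\Big(1-\frac{r_+}{r}\Big)\Big(1-\frac{r_-}{r}\Big)^{\frac{1-b^2}{1+b^2}},\qquad
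h=r^2\Big(1-\frac{r_-}{r}\Big)^{\frac{2b^2}{1+b^2}},
\end{equation}
where $r_+=M+\sqrt{M^2-(1-b^2)Q^2}$, $r_-=(1+b^2)r_0$ and $r_0=Q^2/r_+$. We take $M>0$ and $M^2>(1-b^2)Q^2$. The inequality $r_-\le r_+$ is equivalent to $|Q|\le Q_c=M\sqrt{1+b^2}$.

We treat both kinds of charge together. In the magnetic case we put $\mathcal F=F$ and reverse the sign of $\phi$, and in the electric case we put $\mathcal F=e^{-2b\phi}{*F}$. Then $\mathcal F$ is closed, and
\begin{gather}
\nabla_\mu(e^{2b\phi}\mathcal F^{\mu\nu})=0,\qquad \Box\phi=\tfrac b2e^{2b\phi}\mathcal F^2,\nonumber\\
R_{\mu\nu}=2\partial_\mu\phi\,\partial_\nu\phi+2e^{2b\phi}\big(\mathcal F_{\mu\lambda}\mathcal F_\nu{}^\lambda-\tfrac14g_{\mu\nu}\mathcal F^2\big).\label{field}
\end{gather}
The background has $\mathcal F=Q\sin\theta\,d\theta\wedge d\varphi$ and $\phi=b(1+b^2)^{-1}\ln(1-r_-/r)$. With a prime for $d/dr$, we define
\begin{gather}
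\Delta=fh=(r-r_+)(r-r_-),\qquad \kappa=\frac{h'}{2h}=\frac{r-r_0}{r(r-r_-)},\qquad \nu=\frac{f'}{2f},\nonumber\\
E=\frac{Q^2e^{2b\phi}}{h}=\frac{Q^2}{r^2},\qquad P=\Delta(\kappa-\nu).
\end{gather}
For $r>\max\{r_+,r_-\}$ one has $\kappa>0$ and $E<1$. The following identities are used throughout:
\begin{gather}
\Delta'=2\Delta(\kappa+\nu),\quad(\Delta\kappa)'=1-E,\quad(\Delta\nu)'=E,\quad(\Delta\phi')'=bE,\nonumber\\
\kappa'=-\kappa^2-\phi'^2,\quad E'=2(b\phi'-\kappa)E,\quad\Delta(\kappa^2+2\kappa\nu-\phi'^2)=1-E.\label{bg}
\end{gather}

The wormhole consists of two copies $\mathcal M^\pm$ of the region $r\ge a>\max\{r_+,r_-\}$, joined at $r=a$. The induced metric and $\phi$ are continuous there. Let both unit normals $n^\mu$ point away from the throat, and let braces denote the sum over the two sides. The extrinsic curvature $\mathcal K^i{}_j$ and the dilaton obey \cite{israel,barbre}
\begin{equation}
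8\pi S^i{}_j=\{\mathcal K\delta^i_j-\mathcal K^i{}_j\},\qquad
\{n^\mu\partial_\mu\phi\}=4\pi\,\partial\sigma/\partial\phi,\label{junc}
\end{equation}
where $S^i{}_j={\rm diag}(-\sigma,p,p)$ and the second equation is written for a fluid with action $-\int\sigma$. Thus the static shell has
\begin{equation}
\sigma=-\frac{\sqrt f\,\kappa}{2\pi},\qquad p=\frac{\sqrt f\,(\kappa+\nu)}{4\pi},
\end{equation}
and it must carry scalar charge if $bQ\neq0$. For the Maxwell field there are two possibilities:
\begin{itemize}
\item[I.] The field lines, electric or magnetic, pass through a neutral shell. The pullback of $\mathcal F$ is continuous and $\{n^\mu\mathcal F_{\mu i}\}=0$.
\item[II.] Both mouths have the same electric charge $Q$, so the shell has charge $2Q$. The pullback of $F$ is continuous and the surface current is proportional to $\{e^{-2b\phi}n^\mu F_{\mu i}\}$.
\end{itemize}

For perturbations proportional to $e^{-i\omega t}$ we write
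\begin{equation}
z=\omega^2,\qquad\varpi=zh/f,\qquad\mathcal DX=(\Delta X')'+\varpi X.
\end{equation}
A growing mode is a solution with ${\rm Im}\,\omega>0$ that decays at both infinities.

\section{Radial perturbations}\label{sec:rad}

In this Section $b>0$, $Q\ne0$, and the shell is a generalized Chaplygin gas, $p=A/|\sigma|^\alpha$ with $A>0$ and $0<\alpha\le1$. We introduce $\hat\partial=\kappa^{-1}d/dr$ and
\begin{equation}
j=\frac r{r-r_0},\quad \varrho=\frac{r-r_+}{r-r_-},\quad k=\frac{\phi'}\kappa=b(j-1),\quad
s=\frac{\kappa+\nu}{\kappa}=\frac j2\Big(1+\frac1\varrho\Big).\label{jks}
\end{equation}
Here $1<j<1+b^{-2}$, and at the throat $s=2p/|\sigma|$. From Eqs.~(\ref{bg}),
\begin{equation}
\hat\partial s=j(2s-j)-s(2s-1-k^2),\qquad\hat\partial k=-jk(1-bk).
\end{equation}

We begin with a static bulk. The throat then moves in a potential $V$, and it is stable when \cite{ei09,be}
\begin{equation}
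V''=f''+\frac{(\alpha-1)f'^2}{2f}+\Big[\frac{(1-\alpha)h'}{2h}+\frac{\alpha h''}{h'}\Big]f'+(\alpha+1)\Big(\frac{h'}h\Big)'f
\end{equation}
is positive at $r=a$. Substituting $f'=2f\kappa(s-1)$ and $h'=2h\kappa$ we get $V''=2f\kappa^2U$, with
\begin{equation}
U=\hat\partial s+(1+\alpha)s(s-2-k^2).\label{U}
\end{equation}
This expression separates in the variables $s/j$ and $j$:
\begin{equation}
\frac U{sj}=2(1+\alpha b^2)-\Big[(1-\alpha)\frac sj+\frac js\Big]-\Big[\alpha b^2j+\frac{1+2\alpha+\alpha b^2}j\Big].
\end{equation}
Let $\bar\alpha=\sqrt{1-\alpha}$. The inequality of the arithmetic and geometric means, applied to each bracket, gives
\begin{equation}
\frac U{2sj}\le1+\alpha b^2-\bar\alpha-b\sqrt{\alpha(1+2\alpha+\alpha b^2)}.\label{amgm}
\end{equation}
By squaring, the right hand side is positive exactly when $(1-\bar\alpha)^2>\alpha b^2(1+2\bar\alpha-2\bar\alpha^2)$, that is, when $b<b_c(\alpha)$ with
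\begin{equation}
b_c^2(\alpha)=\frac{1-\bar\alpha}{(1+\bar\alpha)(1+2\bar\alpha-2\bar\alpha^2)}.\label{bc}
\end{equation}
Equality in Eq.~(\ref{amgm}) holds at $j^2=(1+2\alpha+\alpha b^2)/(\alpha b^2)$ and $\varrho=\bar\alpha/(2-\bar\alpha)$; for $\alpha=1$ it is approached as $\varrho\to0$. This value of $j$ is admissible if $b^2<\alpha$, which follows from $b<b_c$ because $b_c^2\le1-\bar\alpha\le\alpha$. Every admissible $j$ and every $0<\varrho<1$ determine a wormhole with $r_-<r_+<a$, and then $A=p|\sigma|^\alpha$. For a static bulk we conclude that:
\begin{itemize}
\item There are configurations with $V''>0$ if and only if $b<b_c(\alpha)$. The function $b_c$ increases from $0$ to $b_c(1)=1$.
\item The value $0.22$ of Ref.~\cite{be} agrees with $b_c(0.2)\simeq0.217$, but it is not a bound for all $\alpha<1$. For instance, $b_c(0.8)>1/2$.
\item For $b=1$ there are no stable configurations, even if $\alpha=1$.
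\end{itemize}

We now let the bulk evolve. The fluid has a conserved particle density $n$ and $p=n\,\partial\sigma/\partial n-\sigma$, so the Chaplygin law is equivalent to
\begin{equation}
|\sigma|^{1+\alpha}=A+C(\phi)\,n^{1+\alpha}.
\end{equation}
The static junction conditions fix $C$ and $dC/d\phi$ at the throat, but not $d^2C/d\phi^2$. We parametrize this freedom by the real number
\begin{equation}
\lambda=-\frac{\partial^2\ln|\sigma|}{\partial\phi^2}-\gamma,\qquad\gamma=(1+\alpha)s-j(1-bk).
\end{equation}

We use the areal radius $R$ as coordinate, with $g^{RR}=\mathcal N$, and we understand $\hat\partial=R\,\partial_R$ and $E=Q^2e^{2b\phi}/R^2$. In the background $\mathcal N=\Delta\kappa^2$. Up to terms quadratic in time derivatives, Eqs.~(\ref{field}) give
\begin{equation}
\partial_t\mathcal N=-2\mathcal N\,\hat\partial\phi\,\partial_t\phi,\qquad
R^2g^{tt}\partial_t^2\phi+\mathcal N\hat\partial^2\phi+(1-E)\hat\partial\phi=bE.
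\end{equation}
For a perturbation $\delta\phi=\psi$ at fixed $R$, we obtain $\delta\mathcal N=-2\mathcal Nk\psi$ and
\begin{equation}
\mathcal D\psi=W\psi,\qquad W=2b^2E+2(\Delta\phi'k)'=\frac{2(r_+-r_0)(r_--r_0)}{(r-r_0)^2}.\label{W}
\end{equation}

Consider first the perturbations that are even across the throat, with $\xi=\delta R/R$ at the shell. To linear order, Eqs.~(\ref{junc}) read
\begin{equation}
2\pi|\sigma|=\frac{\sqrt{\mathcal N}}R,\qquad\hat\partial\phi=-\frac{\partial\ln|\sigma|}{\partial\phi},\qquad
\frac{2p}{|\sigma|}=-\frac{\varpi\xi}{\mathcal N}+\frac{1-E}{2\mathcal N}+\frac{1+(\hat\partial\phi)^2}2.
\end{equation}
Since $n\propto R^{-2}$, the fluid responds with $\delta\ln|\sigma|=(s-2)\xi-k(\psi+k\xi)$, and the first condition holds identically. In the other two we use $\delta(2p/|\sigma|)=-(1+\alpha)s\,\delta\ln|\sigma|$ and $\mathcal N\hat\partial k+(1-E)k=bE$. They become
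\begin{equation}
\hat\partial\psi=\gamma\psi+\lambda(\psi+k\xi),\qquad\varpi\xi/\mathcal N=U\xi+\lambda k(\psi+k\xi).\label{radbc}
\end{equation}
Eqs.~(\ref{W}) and (\ref{radbc}) are the eigenvalue problem associated with
\begin{align}
z\Big[\int_a^\infty\frac hf|\psi|^2dr+\frac h{f\kappa}|\xi|^2\Big]={}&\int_a^\infty\big(\Delta|\psi'|^2+W|\psi|^2\big)dr\nonumber\\
&+\Delta\kappa\big[\gamma|\psi|^2+\lambda|\psi+k\xi|^2+U|\xi|^2\big]_{r=a}.\label{rayleigh}
\end{align}
The bracket on the left is positive and the essential spectrum is $z\ge0$. Therefore growing modes are absent exactly when the right hand side is a nonnegative form.

For $z=0$, Eq.~(\ref{W}) has the solution
\begin{equation}
\psi_0=r_++r_--2r_0-\frac{2(r_+-r_0)(r_--r_0)}{r-r_0}.
\end{equation}
It is positive for $r\ge a$, because $r_++r_--2r_0=2\sqrt{M^2-(1-b^2)Q^2}>0$. Writing $\psi=\psi_0\cdot(\psi/\psi_0)$ and using the Cauchy--Schwarz inequality, we find that the infimum of the integral on the right of Eq.~(\ref{rayleigh}), for given $\psi(a)$, is $\Delta\kappa\,d\,|\psi(a)|^2$, where
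\begin{equation}
d=\frac1{\Delta\kappa}\Big[\Big(\psi_0^2\int_a^\infty\frac{dr}{\Delta\psi_0^2}\Big)^{-1}-\frac{\Delta\psi_0'}{\psi_0}\Big]_{r=a}.
\end{equation}
One has $d>0$, since either $W\ge0$ or $\psi_0'<0$. Also $\gamma=\alpha s+j\psi_0/[2(a-r_+)]>0$. Odd perturbations have $\xi=\psi(a)=0$, so they never grow. With $\lambda_0=\gamma+d>0$, it remains to require $\lambda_0\psi^2+\lambda(\psi+k\xi)^2+U\xi^2\ge0$. The results are:
\begin{itemize}
\item There are no growing spherically symmetric modes if and only if
\begin{equation}
\lambda>-\lambda_0\qquad\text{and}\qquad U+\frac{k^2\lambda\lambda_0}{\lambda+\lambda_0}\ge0.\label{crit}
\end{equation}
\item The potential method is exact for $\lambda=0$. It underestimates the stability for $\lambda>0$ and overestimates it for $\lambda<0$.
\item For large $\lambda$, the condition holds whenever $U+k^2\lambda_0>0$. If $r_+=r_-$ and $a\to r_+$, then $k\to1/b$, $U\to-(1+\alpha)j$, $\gamma\to(1+\alpha)j$ and $d\to2j$. So radially stable wormholes exist whenever $b^2<(3+\alpha)/(1+\alpha)$, and in particular for all $0<b\le1$ and $0<\alpha\le1$.
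\end{itemize}

\section{Nonradial perturbations}\label{sec:nonrad}

From now on $b\ge0$ and $Q$ are arbitrary and no equation of state is assumed. We only require that the equations of the shell matter involve the bulk through the induced metric, the value of $\phi$ and, in case II, the pullback of the electromagnetic potential. The symbols $\psi$ and $\xi$ are defined anew.

Let $Y$ be a spherical harmonic with $\ell\ge2$, and let $\Lambda=\ell(\ell+1)$. Omitting the factor $e^{-i\omega t}$, a polar perturbation in the Regge--Wheeler gauge \cite{rwz} is
\begin{gather}
\delta g_{tt}=fHY,\quad\delta g_{rr}=\frac HfY,\quad\delta g_{tr}=-\frac{i\omega J}fY,\quad\delta g_{AB}=KYg_{AB},\nonumber\\
\delta\phi=\chi Y,\qquad\delta\mathcal F=d\big(Q\eta\,\epsilon_{AB}\nabla^AY\,dx^B\big),
\end{gather}
where $\epsilon_{AB}$ and $\nabla^A$ refer to the unit sphere. The use of the same $H$ in two components solves the tracefree angular equation. The $tA$, $tr$ and $rA$ Einstein equations are
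\begin{align}
J'&=H+K+4E\eta,\label{R1}\\
K'&=\kappa H-(\kappa-\nu)K+\frac{\Lambda J}{2\Delta}-2\phi'\chi,\label{R2}\\
H'&=K'-2\nu H-\frac{\varpi J}\Delta+4\phi'\chi+4E\eta'.\label{R3}
\end{align}
The Maxwell equation and the dilaton equation, the latter simplified with Eq.~(\ref{R3}), are
\begin{align}
(\Delta E\eta')'+\varpi E\eta={}&E(\Lambda\eta+K-2b\chi),\label{R4}\\
\mathcal D\chi={}&(\Lambda+2b^2E+4\Delta\phi'^2)\chi+4\Delta\phi'E\eta'\nonumber\\
&-2bE(K+\Lambda\eta)+(bE-2\Delta\nu\phi')H.\label{R5}
\end{align}
The $rr$ equation is
\begin{align}
\mathcal C\equiv{}&\Delta[(\kappa+\nu)K'-\kappa H'-2\phi'\chi']+\varpi(K-2\kappa J)\nonumber\\
&+\tfrac12(\Lambda-2)(H-K)+EH+2E(b\chi-K-\Lambda\eta)=0.\label{R6}
\end{align}
Eqs.~(\ref{R1})--(\ref{R5}) form a system of order seven and imply $(\sqrt f\,\mathcal C)'=0$. Hence Eqs.~(\ref{R1})--(\ref{R6}) have a six--dimensional space of solutions. The remaining Einstein equations follow from the Bianchi identities if $z\ne0$, and by continuity if $z=0$. When $Q=0$, the variable $\eta$, the variable $\varepsilon$ introduced below and their equations are to be omitted.

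The bulk equations of this theory are known to reduce to wave equations with a symmetric potential \cite{jrr,prw}. We derive a version of this reduction, because we need its relation to the fields at the throat. Let
\begin{equation}
G=\Lambda-2\kappa P,\qquad G'+\kappa G=2P\phi'^2+(\Lambda-2+4E)\kappa.\label{G}
\end{equation}
In the notation of Eq.~(\ref{jks}), $2\kappa P=(4\varrho/j-1-\varrho)/j\le\max\{0,3\varrho-1\}$. If $r_-\le r_+$ then $\varrho\le1$, and otherwise $\varrho$ decreases with $r$. Thus $G>0$ for all $r\ge a$ provided that
\begin{equation}
\ell\ge2,\qquad\ell(\ell+1)>3\,\frac{a-r_+}{a-r_-}-1,\label{ell}
\end{equation}
which we assume. The second inequality is automatic if $|Q|\le Q_c$.

We make the change of variables
\begin{equation}
K=\Lambda\zeta+2\kappa N,\quad J=2(N+P\zeta),\quad\chi=\psi+\phi'N,\quad\eta=\varepsilon-\zeta,\label{change}
\end{equation}
which is invertible because $K-\kappa J=G\zeta$. We write $X=(\zeta,\psi,\varepsilon)$ and
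\begin{gather}
\Theta=(\Lambda-2)\zeta+4E\varepsilon,\qquad T=\kappa\Theta+2\phi'\psi\equiv\sum_iT_iX_i,\nonumber\\
\widehat T=\kappa'\Theta+2\phi''\psi+2\kappa E'\varepsilon\equiv\sum_i\widehat T_iX_i,\qquad
\tau=\frac{\Delta T}G,\qquad\Upsilon=\Theta+\frac{2PT}G.
\end{gather}
Eqs.~(\ref{R1}) and (\ref{R2}) become
\begin{equation}
N=\Delta\zeta'+\tau,\qquad H=2N'-2\nu N-\Upsilon,\label{NH}
\end{equation}
so $X$ determines the whole perturbation. After eliminating $H'$ and $K'$, Eq.~(\ref{R6}) takes the form
\begin{equation}
G\big(N'+\varpi\zeta-\tfrac12\Upsilon\big)=\Delta\sum_iT_iX_i'+\mathcal R,\label{key}
\end{equation}
\begin{equation}
\mathcal R=(G'+\kappa G)\tau+\big(\tfrac12\Lambda+\Delta\phi'^2\big)\Theta+2\big[\Delta\phi'(2\kappa+\nu)-bE\big]\psi.\nonumber
\end{equation}
Since $N'+\varpi\zeta=\mathcal D\zeta+\tau'$, the terms with $X_i'$ cancel, leaving
\begin{equation}
\mathcal D\zeta=\Theta-2h(f/G)'\,T-2(\Delta/G)\,\widehat T.\label{M1}
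\end{equation}
Eq.~(\ref{R4}) gives directly
\begin{equation}
(\Delta E\varepsilon')'+\varpi E\varepsilon=E(\mathcal D\zeta+\Lambda\varepsilon-2b\psi)-E'\tau.\label{M2}
\end{equation}
For the dilaton we first rewrite Eq.~(\ref{R3}) as
\begin{align}
\Delta N''+\varpi N={}&P(2N'-\mathcal D\zeta-\tau')+\Delta(\kappa'+\nu'+2\nu^2+2\phi'^2)N\nonumber\\
&+\Delta\big[\tfrac12\Upsilon'+\nu\Upsilon+(\tfrac12\Lambda-2E)\zeta'+2\phi'\psi+2E\varepsilon'\big].
\end{align}
When this is inserted in Eq.~(\ref{R5}), the coefficient of $N'$ vanishes and that of $N$ is $(\Lambda-1+2E)\phi'$. With Eq.~(\ref{NH}) the other first derivatives cancel, and
\begin{align}
\mathcal D\psi={}&(\Lambda+2b^2E+2\Delta\phi'^2)\psi-2(b\Lambda E+\Delta\phi'E')\varepsilon-(bE-\Delta\nu\phi')\Upsilon\nonumber\\
&+[\Lambda-2+4E+2(\kappa+\nu)P]\phi'\tau+P\phi'\,\mathcal D\zeta\nonumber\\
={}&(\Lambda+W)\psi-2b\Lambda E\varepsilon-2h(\beta\phi')'T-2h\beta\phi'\widehat T.\label{M3}
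\end{align}
In the last step we used Eq.~(\ref{M1}), the function $W$ of Eq.~(\ref{W}), and
\begin{equation}
\beta=\frac{\Lambda f}{2\kappa G}=\frac f{2\kappa}+\frac{fP}G.
\end{equation}

With the positive weights $m_i=(\Lambda(\Lambda-2)/4,\,1,\,\Lambda E)$, Eqs.~(\ref{M1}), (\ref{M3}) and (\ref{M2}) are
\begin{equation}
(\Delta m_iX_i')'+\varpi m_iX_i=\sum_l\Big[\mathcal V_{il}-h\beta'T_iT_l-h\beta(T_i\widehat T_l+\widehat T_iT_l)\Big]X_l,\label{master}
\end{equation}
\begin{equation}
\mathcal V=\begin{pmatrix}\Lambda(\Lambda-2)^2/4&0&\Lambda(\Lambda-2)E\\0&\Lambda+W&-2b\Lambda E\\\Lambda(\Lambda-2)E&-2b\Lambda E&\Lambda E(\Lambda+4E)\end{pmatrix}.\nonumber
\end{equation}
The map from the solutions of Eqs.~(\ref{R1})--(\ref{R6}) to those of Eq.~(\ref{master}) is injective, and both spaces have dimension six. So every solution of Eq.~(\ref{master}) gives a solution of the linearized field equations. In terms of $\Psi_i=\sqrt{hm_i}\,X_i$ and $x=\int_a^rdr/f$ we have
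\begin{equation}
-\Psi_{xx}+\mathsf V\Psi=z\Psi,\qquad x\ge0,\label{schr}
\end{equation}
where $\mathsf V$ is real, symmetric, smooth, independent of $z$, and $O(x^{-2})$ at infinity. For $Q=0$, Eq.~(\ref{M1}) is the Zerilli equation \cite{rwz} for $r\zeta$.

We now take one such perturbation on $\mathcal M^+$ and its negative on $\mathcal M^-$, and we place the shell at $r=a\pm\xi Y$ in $\mathcal M^\pm$. The induced metric and the value of $\phi$ on the shell are unchanged if
\begin{equation}
H=2\nu\xi,\qquad K=-2\kappa\xi,\qquad\chi=-\phi'\xi\qquad(r=a).\label{D1}
\end{equation}
In case I we also keep the pullback of $\mathcal F$ unchanged. In case II we keep the pullback of $F$ unchanged, which means $\delta(n^\mu\mathcal F_{\mu i})=0$, with $\delta n^A=-\xi\nabla^AY/(h\sqrt f)$. These conditions are
\begin{equation}
\eta=0\quad\text{(I)},\qquad\Delta\eta'=\xi\quad\text{(II)}\qquad(r=a).\label{D2}
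\end{equation}
The continuity requirements are then met. The other junction conditions contain only sums over the two sides, in which opposite perturbations cancel. Therefore \emph{Eqs.~(\ref{D1}) and (\ref{D2}) give a solution of the complete linearized problem in which the shell matter is unperturbed}. This is why the equation of state plays no role. For the metric, these are the Dirichlet conditions of Ref.~\cite{akms}.

Let $y=-\xi-N(a)$. By Eqs.~(\ref{change}) and (\ref{NH}), the conditions (\ref{D1}) are equivalent to
\begin{equation}
X(a)=y\,(2\kappa/\Lambda,\ \phi',\ 2\kappa/\Lambda)+\eta\,(0,0,1)\label{bv}
\end{equation}
together with $N'-\Upsilon/2=-\nu y$. By Eqs.~(\ref{key}) and (\ref{G}), the last relation is
\begin{equation}
\tfrac12\Delta\sum_iT_iX_i'=\mu zy-C_0y-\Lambda E\Gamma\eta,\label{B1}
\end{equation}
where $C_0$ is a real constant independent of $z$, and
\begin{equation}
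\mu=\frac{h\kappa G}{\Lambda f}>0,\qquad\Gamma=1+\frac{2\Delta}{\Lambda G}\big[\Lambda\phi'^2+(\Lambda-2+4E)\kappa^2\big].
\end{equation}
In case II, Eq.~(\ref{D2}) becomes
\begin{equation}
\Delta\varepsilon'=-y-\tau=-\Gamma y-4\Delta\kappa E\eta/G.\label{B2}
\end{equation}

Let $\mathbb S$ be the space of boundary values (\ref{bv}), with $\eta=0$ in case I. For $\tilde X\in\mathbb S$,
\begin{equation}
\Delta\sum_im_i\tilde X_i^*X_i'=\tfrac12\tilde y^*\Delta\sum_iT_iX_i'+\Lambda E\tilde\eta^*\Delta\varepsilon'.
\end{equation}
By Eqs.~(\ref{B1}) and (\ref{B2}), the products $\tilde y^*\eta$ and $\tilde\eta^*y$ appear here with the same coefficient $-\Lambda E\Gamma$. Passing from $X$ to $\Psi$ only adds a real diagonal term. Identifying $X(a)$ with $\Psi(0)$, the conditions at the throat are thus equivalent to
\begin{equation}
\Psi(0)\in\mathbb S,\qquad\tilde\Psi^\dagger\Psi_x(0)=\mu z\,\tilde y^*y-B(\tilde\Psi,\Psi(0))\quad\text{for all }\tilde\Psi\in\mathbb S,\label{BC}
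\end{equation}
with $B$ a Hermitian form independent of $z$. They describe an oscillator $y$ of \emph{negative} mass $-\mu$ coupled to the waves. The sign comes from $\mu\propto\kappa\propto-\sigma$, that is, from the flare--out condition.

\section{Unstable modes}\label{sec:modes}

Consider the Hilbert space of pairs $\mathsf u=(\Psi,y)$, with $\Psi$ square integrable and norm squared $\int|\Psi|^2dx+\mu|y|^2$. Take the pairs for which $\Psi_x$ is also square integrable and $\Psi(0)\in\mathbb S$ has coordinate $y$. On this dense set we define
\begin{equation}
\mathfrak a(\tilde{\mathsf u},\mathsf u)=\int_0^\infty\big(\tilde\Psi_x^\dagger\Psi_x+\tilde\Psi^\dagger\mathsf V\Psi\big)dx-B(\tilde\Psi(0),\Psi(0)).
\end{equation}
The matrix $\mathsf V$ is bounded, and $|\Psi(0)|^2\le\epsilon\|\Psi_x\|^2+\epsilon^{-1}\|\Psi\|^2$ for all $\epsilon>0$. Hence $\mathfrak a$ is closed and bounded below, and it defines a self--adjoint operator $\mathcal A_0$. Let $\mathcal J(\Psi,y)=(\Psi,-y)$. Then $\mathcal A=\mathcal J\mathcal A_0$ is self--adjoint for the indefinite product
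\begin{equation}
[\tilde{\mathsf u},\mathsf u]=\int_0^\infty\tilde\Psi^\dagger\Psi\,dx-\mu\,\tilde y^*y,
\end{equation}
which has exactly one negative square. The equation $\mathcal A\mathsf u=z\mathsf u$ means $\mathfrak a(\tilde{\mathsf u},\mathsf u)=z[\tilde{\mathsf u},\mathsf u]$ for all $\tilde{\mathsf u}$ in the set above. An integration by parts shows that this is Eq.~(\ref{schr}) with the conditions (\ref{BC}).

We use Pontryagin's theorem \cite{pont}: \emph{a self--adjoint operator, bounded or not, in a Pontryagin space with one negative square has an eigenvector $\mathsf u$ with $[\mathsf u,\mathsf u]\le0$.} So our problem has a nonzero square integrable solution for some complex $z$. This $z$ cannot be real and positive. Indeed, $\mathsf V$ is integrable, so for $z>0$ every nonzero solution of Eq.~(\ref{schr}) is asymptotic to a nonzero combination of $e^{\pm i\sqrt zx}$. It remains to exclude $z=0$.

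Suppose that $z=0$. From $\Psi_x=-\int_x^\infty\mathsf V\Psi\,dx$ and the Cauchy--Schwarz inequality we get $\Psi_x=O(x^{-3/2})$, and then $\Psi=O(x^{-1/2})$ and $\Psi_{xx}=O(x^{-5/2})$. Hence $H$, $K$, $\chi$, $\eta$ and $\eta'$ tend to zero at infinity. Define
\begin{equation}
\bar r=\frac{r_++r_-}2,\quad c=\frac{r_+-r_-}2,\quad u=r-\bar r,\quad g=\Delta(\nu+b\phi')=u-\frac\Delta r>0.
\end{equation}
These quantities satisfy
\begin{gather}
u^2=\Delta+c^2,\qquad g^2=c^2+(1+b^2)\Delta E,\qquad gu=c^2+\bar r\Delta/r,\nonumber\\
\Delta(\phi'-b\nu)=-bc,\qquad(\Delta E)'=2gE,\qquad(rg)'=\bar r.
\end{gather}
Let $L=K-H$, $w=-\Delta L'/4$ and $\chi_1=\chi+bH/2$. Eqs.~(\ref{R3}), (\ref{R4}) and (\ref{R6}) give
\begin{equation}
w=\Delta\big(\phi'\chi-\tfrac12\nu H+E\eta'\big),\qquad\Delta w'=-2uw-\tfrac14(\Lambda-2)\Delta L.\label{S1}
\end{equation}
Differentiating the second equation we obtain $(\Delta w'+c^2L)'=\Lambda w$. For static magnetic fields, Eqs.~(\ref{field}) imply $\Box(\phi-b\ln\sqrt{-g_{tt}})=0$, whose linearization is
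\begin{equation}
(\Delta\chi_1'-bcL)'=\Lambda\chi_1.\label{S2}
\end{equation}
Finally, the combination
\begin{equation}
v=(1+b^2)w+bc\chi_1=g\big(b\chi-\tfrac12H\big)+(g^2-c^2)\eta'\label{v}
\end{equation}
obeys $(\Delta v'+c^2L)'=\Lambda v$, and Eq.~(\ref{R4}) becomes
\begin{equation}
\Delta\eta''+\frac{2c^2}g\eta'-\Lambda\eta=L-\frac{2v}g.\label{S3}
\end{equation}

Let $q>0$ be the decaying solution of the Legendre equation $(\Delta q')'=\Lambda q$. It has $q'<0$, so $Z=-\Lambda q/q'$ is positive. The second of Eqs.~(\ref{S1}) is the derivative of the Legendre equation, with $L$ in place of $q'$. Thus $L\propto q'$ and $w=(Z+2u)L/4$. Also, $bw+c\chi_1$ solves the Legendre equation, so it is proportional to $q$.

With $\hat\xi=-\xi/\Delta$, the conditions (\ref{D1}) give at the throat
\begin{equation}
L=2u\hat\xi,\qquad\chi_1=-bc\hat\xi,\qquad w=c^2\hat\xi+\Delta E(\hat\xi+\eta').
\end{equation}
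Comparing the two expressions for $w(a)$, we find
\begin{equation}
\Delta E(\hat\xi+\eta')=S\hat\xi,\qquad S=\Delta+uZ/2>\Delta.\label{S4}
\end{equation}

If $\hat\xi=0$, then $L$ and $w$ vanish identically, and so does $\chi_1$ by Eq.~(\ref{S2}). Eq.~(\ref{S3}) is then homogeneous, with $\eta'(a)=0$ and $\eta(\infty)=0$, and the maximum principle gives $\eta=0$. Eq.~(\ref{v}) yields $H=\chi=K=0$, and Eq.~(\ref{R2}) yields $J=0$, so the solution is trivial. In case II, and also if $Q=0$, Eq.~(\ref{S4}) forces $\hat\xi=0$. We are left with case I, $Q\neq0$, and we may set $\hat\xi=1$.

Assume first that $c\ne0$. The function $\hat\eta=c^2\eta+(\Delta v'+c^2L)/\Lambda$ has $\hat\eta'=c^2\eta'+v$, and it is a decaying solution of the homogeneous version of Eq.~(\ref{S3}). By the maximum principle that solution is unique up to a factor. It is $\Lambda rgq-\bar r\Delta q'$, with derivative $\Lambda rgq'$, as one checks by substitution. Therefore
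\begin{equation}
\Lambda\hat\eta=-\Big(Z+\frac{\bar r\Delta}{rg}\Big)\hat\eta'.\label{S5}
\end{equation}
At the throat $\eta=0$, $w=c^2+S$ and $bw+c\chi_1=bS$. Using $v=w+b(bw+c\chi_1)$ and Eqs.~(\ref{S1}) and (\ref{S4}), we obtain there
\begin{equation}
\hat\eta'=\frac{g^2S}{\Delta E},\qquad\Lambda\hat\eta=-2uS-\tfrac12(\Lambda-2)\Delta u-\frac{b^2\Lambda\Delta S}Z.
\end{equation}
Then Eq.~(\ref{S5}) can be rearranged as
\begin{equation}
c^2\Big[(S-\Delta E)Z+\frac{S\Delta}r\Big]+\Delta E\Big(b^2S+\frac{uZ}2\Big)\Big(Z+u-\frac{\Lambda\Delta}Z\Big)=0.\label{S6}
\end{equation}
The first term is positive, because $S>\Delta$ and $E<1$. The last factor of the second term equals $\mathcal W/(-qq')$, with $\mathcal W=\Lambda q^2-uqq'-\Delta q'^2$. The Legendre equation gives $(\sqrt\Delta\,\mathcal W)'=c^2qq'/\sqrt\Delta<0$, and $\sqrt\Delta\,\mathcal W\to0$ at infinity, so $\mathcal W>0$. Thus Eq.~(\ref{S6}) is impossible.

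Assume now that $c=0$. Then $q=u^{-\ell-1}$ and $Z=\ell u$, so Eq.~(\ref{S4}) requires $E\eta'=1+\ell/2-E>1$ at the throat. With $u_a=a-r_+$ we have $L=2u_a(u_a/u)^{\ell+2}$, and Eq.~(\ref{S3}) reads
\begin{equation}
u^2\eta''-\Lambda\eta=L-\frac{(1+b^2)(\ell+2)\,r}{2r_+}\,L.
\end{equation}
We multiply by $u^{-\ell-2}$, which turns the left hand side into $(u^{-\ell}\eta'+\ell u^{-\ell-1}\eta)'$, and we integrate from $a$ to infinity. Using $\eta(a)=0$, $L>0$ and $r/u\le a/u_a$, we get at the throat
\begin{equation}
E\eta'<\frac{r_+}a\,\frac{\ell+2}{2\ell+2}<1,
\end{equation}
which is again a contradiction. So $z=0$ is not an eigenvalue.

The eigenvalue given by Pontryagin's theorem therefore lies outside $[0,\infty)$, and one of its square roots has ${\rm Im}\,\omega>0$. Since $\mathsf V$ is integrable, the eigenfunction decays exponentially with $x$. It is not pure gauge, because the Regge--Wheeler gauge is completely fixed for $\ell\ge2$. We have proved the following, for both cases I and II, every $b\ge0$, every throat radius $a>\max\{r_+,r_-\}$ and every equation of state:
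\begin{itemize}
\item If $|Q|\le Q_c$, there is an exponentially growing, spatially localized mode for each $\ell\ge2$.
\item If $|Q|>Q_c$, there is such a mode for each $\ell$ satisfying Eq.~(\ref{ell}), and hence for all but finitely many $\ell$.
\end{itemize}

As a check, in the flat limit $M=Q=0$ the condition (\ref{B1}) reduces to $\omega^2a^2=a\Psi_1'/\Psi_1+\Lambda/2$. For $\ell=2$ and an outgoing wave, $\Omega=-i\omega a$ satisfies
\begin{equation}
\Omega^4+2\Omega^3+3\Omega^2+3\Omega+3=0.
\end{equation}
By the Routh--Hurwitz criterion two roots have positive real part, in agreement with the instability outside a Dirichlet wall found in Ref.~\cite{akms}.

\section{Conclusions}\label{sec:conclu}

We have determined the linear stability of the dilaton thin--shell wormholes without numerical work. With a static bulk and a generalized Chaplygin gas, radially stable configurations exist exactly for $b<b_c(\alpha)$, given by Eq.~(\ref{bc}). This turns the trend found in Ref.~\cite{be} into a sharp bound. With a dynamical dilaton, the radial criterion is Eq.~(\ref{crit}). It depends on how the shell couples to the dilaton, and for a suitable coupling radial stability is possible for all $0<b\le1$ and $0<\alpha\le1$.

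None of these configurations is stable under general perturbations. The throat can bend without any change in its intrinsic geometry or its matter. This motion has negative inertia, and its coupling to the bulk fields produces growing modes. No choice of the equation of state can remove them. The result includes the Schwarzschild wormholes of Ref.~\cite{poisvis} and the Reissner--Nordstr\"om ones with $|Q|<M$.

Our proof is linear and does not estimate the growth rates, which may be small. It does not cover shells whose action depends on the extrinsic curvature, or wormholes with two different sides. The unstable modes are odd across the throat, so they can be excluded by identifying $\mathcal M^+$ with $\mathcal M^-$, but the resulting spacetime is no longer a wormhole.

\end{document}
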